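# The Kaya-Berker Model Orders at Every Dilution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a rigorous analysis of the Kaya-Berker model, the triangular Ising antiferromagnet in which one sublattice is occupied with probability $p$. We prove that the two undiluted sublattices are magnetized for every $p<1$, both in the equilibrium ground-state ensemble and at low positive temperature. The critical occupancy is therefore $p_c=1$, rather than the value $0.6423(3)$ inferred from ground-state computations. We also determine the phase boundary at weak dilution, $e^{-2|J|/T_c}=(\kappa+o(1))(1-p)$ with $\kappa=2\sqrt3\pi/(2\pi+3\sqrt3)$. Above this line there is no spin-glass order, for any boundary condition.

## I. INTRODUCTION

The triangular Ising antiferromagnet is disordered at all positive temperatures [1,2]. Vacancies relieve its frustration, and it is natural to ask how many are needed to produce order, and whether that order is glassy. Kaya and Berker [3] raised both questions for vacancies confined to one sublattice. Von Ohr and Hartmann [4] addressed them with exact ground states of large samples. They concluded that the magnetization vanishes beyond the occupancy $0.6423(3)$, and that there is no stable spin-glass phase.

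Here we show that in equilibrium any positive density of vacancies produces order. At weak dilution we locate the transition and prove that spin-glass order is absent above it.

We first define the model and review earlier work. We then develop a determinant representation and the estimates it requires. The theorems and their proofs follow, and we end with a discussion.

## II. MODEL

Spins $s_i=\pm1$ sit on a triangular lattice with sublattices $a,b,c$, and

$$\mathcal H=-J\sum_{\langle i,j\rangle}\epsilon_is_i\epsilon_js_j,\qquad J<0. \tag{1}$$

On $b$ and $c$ all $\epsilon_i=1$. On $a$ the $\epsilon_i\in\{0,1\}$ are independent with mean $p$. We write

$$q=1-p,\qquad t=e^{-2|J|/T},$$

and denote the set of vacancies by $V$ and the disorder average by $\mathbb E$.

Put $\sigma_u=s_u$ on $b$ and $\sigma_u=-s_u$ on $c$, and let $\sigma_F=\prod_{u\in F}\sigma_u$. The system $\Lambda$ is an $L\times L$ rhombus of $a$ sites, together with the $b$ and $c$ sites between them. *Néel boundary conditions* fix $\sigma=1$ outside. At $T=0$, equilibrium means the uniform measure on ground states.

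Let $m$ be the spatial average of $\sigma$, and $h$ a field coupled to $\sigma$. For $T>0$ the spontaneous magnetization and the Edwards-Anderson parameter are

$$M=\lim_{h\downarrow0}\liminf_{L\to\infty}\mathbb E\langle m\rangle_h,\qquad 
Q=\limsup_{L\to\infty}\mathbb E\sup_{\rm bc}\frac1{L^4}\sum_{i,j}\epsilon_i\epsilon_j\langle s_is_j\rangle^2, \tag{2}$$

where the supremum is over boundary conditions. By a spin-glass phase we mean $M=0<Q$. We use two standard facts.

- By convexity of the free energy, $M$ is independent of boundary conditions. Moreover, $M\ge\limsup_L\mathbb E\langle m\rangle$ for any Hamiltonian that differs from (1) by $O(L)$.
- Conditioning on the boundaries of sub-boxes gives $M\le\liminf_L\mathbb E\sup_{\rm bc}\langle m\rangle$. Hence $Q=0$ implies $M=0$.

Earlier estimates of the critical occupancy disagree. Hard-spin mean-field theory gave $0.958$ [3], and effective-field theory gave $0.875$ [5]. Monte Carlo simulations found order up to $p\approx0.95$ [6]. The prediction closest to our result is that of Balcerzak *et al.* [7], whose modified pair approximation gives order for all $p<1$. That approximation is uncontrolled, and the later value $0.6423(3)$ of Ref. [4] contradicts it. We know of no earlier rigorous determination of $p_c$, or of the phase boundary near $p=1$.

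## III. METHOD

Positive constants $c,C$ may change from line to line. Norms without a subscript are $\ell^2$ or operator norms. An invertible operator *has gap $g$* if its inverse has norm at most $1/g$.

### A. Determinant representation

The $a$ sites form a triangular lattice $\mathbb T\subset\mathbb C$ with steps $e_j=e^{i\pi j/3}$. The $b$ and $c$ sites are its faces. The edges across which $\sigma$ changes sign form an even subgraph $\Gamma$. With Néel boundary conditions, every even subgraph of $\Lambda$ occurs once.

Summing over the $a$ spins gives $\Gamma$ a weight proportional to $\prod_xw_x$, with

$$w_x=t_x^{k/2}\cosh(\beta_xd).$$

Here $k$ is the degree of $x$ in $\Gamma$, and $2d$ is the sum of the six spins $s_u$ around $x$. In the model (1), $t_x=t$, while $\beta_x=\ln(1/t)$ at occupied sites and $\beta_x=0$ at vacancies.

We also allow any $0<t_x\le1$ and $0\le\beta_x\le\ln(1/t_x)$. These parameters describe Ising models with modified couplings, and $t_x^3\le w_x\le1$. With $\xi_x=t_x\cosh\beta_x$ the weights are:

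| Edges of $\Gamma$ at $x$ | $w_x$ |
|---|---|
| none | $1$ |
| two, at angle $60^\circ,120^\circ,180^\circ$ | $\xi,\ t,\ \xi$ |
| four, the missing two at $60^\circ,120^\circ,180^\circ$ | $2\xi^2-t^2,\ \xi t,\ t^2$ |
| six | $4\xi^3-3\xi t^2$ |

Let $f_j(x)$ be an amplitude on the directed edge from $x-e_j$ to $x$, with the convention $f_{j+6}=-f_j$. Define $(Rf)_j=f_{j+1}$, $(Sf)_j(x)=f_j(x-e_j)$, and

$$A_x=\xi_x(1+R^2+R^{-2})+t_x(R+R^{-1}),\qquad U=SA,\qquad K=1-U,\qquad G=K^{-1}. \tag{3}$$

In finite volume, $U$ is restricted to the directed edges of $\Lambda$.

For a set $\gamma$ of edges, a superscript $\gamma$ means that the sign of $S$ is reversed on $\gamma$. A superscript $u$ refers to a cut from the face $u$ to infinity. This cut can be moved freely by a gauge transformation, that is, by changing signs at sites.

**Lemma 1.** Let $F$ be the set of faces having an odd number of edges in $\gamma$. With Néel boundary conditions,

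$$\langle\sigma_F\rangle^2=\frac{\det K^\gamma}{\det K},\qquad |G(\alpha,\alpha')|\le\prod_{x\in\pi}t_x^{-3}, \tag{4}$$

where $\pi$ is any path in $\Lambda$ containing the edges $\alpha$ and $\alpha'$.

*Proof.* We follow the Pfaffian method of Refs. [8,9]. The operator $\mathcal J=SR^3$ reverses directed edges, up to sign, and $\mathcal J^2=-1$. The matrix $\mathcal JK=\mathcal J-R^3A$ is real and antisymmetric.

The block $R^3A_x$ has the entries $\xi,t,\xi,t,\xi$ on its five superdiagonals. Its principal Pfaffians are exactly the weights in the table. Hence

$$\operatorname{Pf}(\mathcal JK)=\sum_\Gamma\pm\prod_xw_x,$$

with signs that do not depend on the parameters.

For $\xi_x=t_x=t$, conjugation by the phases $e^{i\pi j/6}$ turns $K$ into the usual Kac-Ward matrix, whose determinant is $(\sum_\Gamma t^{|\Gamma|})^2$ [9,10]. So all the signs agree. Twisting inserts the factor $(-1)^{|\Gamma\cap\gamma|}=\sigma_F$, which proves the first formula.

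An entry of $G$ is, up to sign, a Pfaffian minor divided by the full Pfaffian. If $\alpha,\alpha'$ lie on the same edge, the minor is a partial sum of the weights. Otherwise it is a signed sum over sets of half-edges that are even at each site and odd exactly on these two edges. Symmetric difference with the part of $\pi$ joining them maps such sets injectively to even subgraphs. It changes $w_x$ only on $\pi$, which gives the bound. ∎

Call a model on the whole plane *finite* if $t_x=1$ at all but finitely many sites. By (4), its finite-volume inverses have uniformly bounded entries. Suppose its whole-plane $K$ has an inverse $G$ with exponentially decaying entries. Every limit point $G'$ of the finite-volume inverses satisfies $KG'=1$, so $G'=G$. Thus they converge entrywise to $G$.

### B. Contraction at zero temperature

The eigenvalues of $R$ are $e^{i\vartheta}$ with $\vartheta=\pm\pi/6,\pm5\pi/6,\pm\pi/2$. At an occupied site $\xi=(1+t^2)/2$, and the corresponding eigenvalues of the symmetric matrix $A_x$ are

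$$1+\sqrt3t+t^2,\qquad 1-\sqrt3t+t^2,\qquad -(1+t^2)/2. \tag{5}$$

Let $\Pi$ project onto $\vartheta=\pm\pi/2$, and let a subscript $0$ denote $t=0$. Then $A_0=(1-\frac32\Pi)1_{V^c}$, so

$$\mathcal E(f):=\|f\|^2-\|A_0f\|^2=\|1_Vf\|^2+\tfrac34\|1_{V^c}\Pi f\|^2\ge0. \tag{6}$$

Bounding Kac-Ward operators through their vertex blocks is an idea of Lis [11]. Here the block norm is exactly $1$, so we must use the loss $\mathcal E$.

Let $D_t$ be the whole-plane operator $K$ without vacancies, and put $D=D_0=1-S+\frac32S\Pi$. Extend $f$ by zero outside $\Lambda$, and let $f_\partial$ be the part of $S^\gamma A_0f$ that leaves $\Lambda$. Then

$$\mathcal E(f)+\|f_\partial\|^2=\|f\|^2-\|U_0^\gamma f\|^2\le2\|f\|\,\|K_0^\gamma f\|, \tag{7}$$

$$D^\gamma f=K_0^\gamma f-f_\partial-(1-D^\gamma)1_Vf. \tag{8}$$

### C. The undiluted operator

Define

$$\frac1\tau=\frac13+\frac{\sqrt3}{2\pi},\qquad \kappa=\frac\tau{\sqrt3}=\frac{2\sqrt3\,\pi}{2\pi+3\sqrt3}\approx0.948 .$$

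**Lemma 2.**

(a) The $n$th derivatives of the Fourier symbol $\hat D(k)^{-1}$ are $O(|k|^{-1-n})$. In particular, $\|\nabla f\|+\|\Pi f\|\le C\|Df\|$.

(b) The Brillouin-zone average $G_*$ of $\hat D^{-1}$ is invertible, commutes with $\Pi$, and equals $1/\tau$ on $\ker\Pi$.

(c) For small $t,\mu\ge0$,
$$\|(D_t+\mu)f\|\ge\big[c|\sqrt3t-\mu|-C(t+\mu)^2\big]\|f\|.$$

(d) For $0<t\le1$, $D_t$ has gap $ct$.

*Proof.* (a) At $t=0$, even and odd $j$ decouple, and the two sectors are related by a point reflection. Put $\phi_l=(-1)^lf_{2l}$ for $l\in\mathbb Z_3$. In these variables the symbol is

$$1-\operatorname{diag}(z_l)\big(1-\tfrac12\mathbf 1\mathbf 1^T\big),\qquad z_l=e^{-ik\cdot e_{2l}}.$$

With $\zeta=\sum_lz_l$, its determinant is $(3-\zeta)/2$, whose modulus is comparable to $|k|^2$. Its adjugate vanishes at $k=0$. This gives the derivative bounds. The last claim follows from $\hat D=\frac32\Pi+O(|k|)$.

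(b) The inverse of the $3\times3$ symbol has trace $2$. The sum of its entries is $4-2(3-\bar\zeta)/(3-\zeta)$. Expanding in powers of $\zeta/3$, with Abel summation, shows that $(3-\bar\zeta)/(3-\zeta)$ has average

$$\frac23\sum_{n\ge0}\frac{(3n)!}{27^n\,n!^3\,(n+1)}=\frac23\,{}_2F_1\!\left(\tfrac13,\tfrac23;2;1\right)=\frac{3\sqrt3}{2\pi}.$$

The averaged matrix commutes with permutations of $l$. Its eigenvalue on $\mathbf 1$ is therefore $4/3-\sqrt3/\pi\neq0$. The trace then gives $1/\tau$ on $\mathbf 1^\perp$.

(c) For $|k|\ge C(t+\mu)$, use (a). For smaller $k$, eliminate the block on the range of $\Pi$, which is $\frac32+O(t+\mu)$. This changes the block on $\ker\Pi$ by $O((t+\mu)^2)$. Multiplication by $k\cdot e_j$ shifts $\vartheta$ by $\pm\pi/3$, so it does not couple $\pm\pi/6$ to $\pm5\pi/6$. To first order, the symbol on these two planes is $\mu\mp\sqrt3t$ plus an anti-Hermitian matrix.

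(d) For small $t$, use (c). For the remaining $t$, expansion of the $6\times6$ determinant gives

$$4\det\hat D_t=(1-t^2)\,\big|3(1+t^2)^2-(1-t^2)\zeta\big|^2+t^6(3+t^2)^3>0.\qquad∎$$

### D. Rare regions

A random sample contains rare regions in which our gap estimates fail. We will first repair them, obtaining a *reference model* with averages $\langle\cdot\rangle^\circ$. The next lemma restores them. It is a multiscale argument in the manner of Fröhlich and Spencer [12], with (4) controlling resonances.

**Lemma 3.** Consider a reference model and a target model, both on $\Lambda$ or both finite. Assume:

- They have the same $t_x\ge t/2$ and differ only within a random set $B$.
- The reference $K$ has gap $g\le1$.
- The event $x\in B$ depends only on occupations within distance $L_0/2$ of $x$, and has probability at most $\delta\le L_0^{-12}$. Here $L_0\ge C(\lambda_t/g)^2$, $\lambda_t=\ln(4/t)$, and $C$ is a large absolute constant.

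Then the target model has the following properties.

(a) $|G(\alpha,\alpha')|\le e^{\nu(\alpha)-cg|\alpha-\alpha'|}$, where $\mathbb P(\nu(\alpha)>s)\le C's^{-6}$ and $C'$ depends only on $t$ and $L_0$.

(b) On $\Lambda$, if the reference $K^u$ also has gap $g$ and $\langle\sigma_u\rangle^\circ>0$, then
$$\mathbb E\langle\sigma_u\rangle\ge\tfrac12\mathbb E\langle\sigma_u\rangle^\circ-C\delta^{3/4}.$$

*Proof.* Let $L_{k+1}=L_k^{3/2}$ and $B_0=B$. Let $B_{k+1}$ consist of those $x\in B_k$ for which some $y\in B_k$ satisfies $L_k<|x-y|\le L_{k+1}/4$. Then $B_k\setminus B_{k+1}$ splits into islands of diameter at most $L_k$, more than $L_{k+1}/4$ apart.

By induction, the event $x\in B_k$ depends only on sites within $L_k/2$. The union bound $\delta_{k+1}\le L_{k+1}^2\delta_k^2$ then shows that its probability $\delta_k$ is at most $\delta^{(3/2)^k}\le L_k^{-12}$.

Let $k(x)$ be the least $k$ such that $\operatorname{dist}(x,B_j)>L_{j+1}$ for all $j\ge k$. Another union bound gives

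$$\mathbb P(k(x)>0)\le C\delta^{3/4},\qquad \mathbb P(k(x)>k)\le CL_{k+1}^{-6}. \tag{9}$$

In this proof, $G_k$ belongs to the model restored on $B\setminus B_k$. We use the submultiplicative norm

$$\|X\|_\mu=\sup_\alpha\sum_{\alpha'}|X(\alpha,\alpha')|e^{\mu|\alpha-\alpha'|}.$$

Take $\mu=cg$ and $\mu_k=(1+2^{-k})\mu$. We claim that

$$\|G_k\|_{\mu_k}\le e^{\lambda_tL_k}. \tag{10}$$

For $k=0$ this is the Combes-Thomas argument [13]. Conjugating $K$ by $e^{3\mu|x-x_0|}$ changes it by at most $g/2$, so $\|G_0\|_{2\mu}\le Cg^{-3}$.

Let $W$ be the change of $K$ at step $k$. By the resolvent identity, we must invert $1+G_kW$ restricted to the islands.

The diagonal block of one island $I$ has inverse $1-1_IG^IW1_I$, where $G^I$ belongs to the model in which only $I$ is additionally restored. By (4), this inverse has norm at most $e^{C\lambda_tL_k}$. For finite models, the bound passes to the limit $\Lambda\uparrow\mathbb T$.

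The off-diagonal part has $\mu_{k+1}$-norm at most $C\exp(\lambda_tL_k-2^{-k-3}\mu L_{k+1})$. By the choice of $L_0$, the Neumann series converges. It gives

$$\|G_{k+1}\|_{\mu_{k+1}}\le e^{C\lambda_tL_k},$$

which proves (10).

For $j\ge k(x)$, the rows at $x$ of $G_{j+1}-G_j=-G_jWG_{j+1}$ have $\mu/2$-norm at most $\exp(C\lambda_tL_j-\mu L_{j+1}/2)\le2^{-j}$. Hence (a) holds with $\nu=\lambda_tL_{k(x)}+2$, by (9).

For (b), suppose $k(u)=0$. We prove (10) for $G_k^u$ by the same induction. Given an island, move the cut so that it points away from that island. The identity

$$G_k^u-G_k=-G_k(K_k^u-K_k)G_k^u$$

shows that the two diagonal blocks differ by at most $\exp(C\lambda_tL_k-\mu L_{k+1}/2)$. The induction therefore goes through.

All these bounds also hold with $W$ replaced by $sW$, $0\le s\le1$, since this interpolates the $\xi_x$ within the allowed family. Along the interpolation,

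$$\partial_s\ln\langle\sigma_u\rangle^2=\operatorname{tr}(G^uW^u-GW).$$

The contribution of an island site $x$ is gauge invariant. By the same comparison it is at most $\exp(C\lambda_tL_k-\mu|x-u|/2)$ in modulus. The sum over $x$ and $k$ is below $1$. Thus $\langle\sigma_u\rangle$ keeps its sign and at least half its size. When $k(u)>0$, use $|\langle\sigma_u\rangle|\le1$ and (9). ∎

### E. Dilute vacancies act as a mass

For small $\varepsilon$, tile $\mathbb T$ by rhombic cells of side $\ell=\lceil\varepsilon^{-0.51}\rceil$, and put $n_0=\varepsilon\ell^2$. A vacancy is *exceptional* if it lies within $\varepsilon^{-0.1}$ of the cell boundary or of another vacancy in its cell.

For $0\le q'\le\varepsilon$, call a cell *$q'$-regular* if its number of vacancies is within $n_0^{3/4}$ of $q'\ell^2$, and at most $n_0^{1/2}$ of them are exceptional. If $q\le\varepsilon$, then

$$\mathbb P(\text{a given cell is not $q$-regular})\le\exp(-c\,\varepsilon^{-0.01}). \tag{11}$$

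Indeed, Bernstein's inequality controls the number of vacancies. Now place them one at a time. Each is exceptional on arrival with conditional probability $O(\varepsilon^{0.41})$, and then creates at most seven exceptional vacancies. A union bound over $\lceil n_0^{1/2}/7\rceil$ such arrivals gives (11).

Let $P$ be the Fourier multiplier $\chi(k/\eta)$, with $\eta=\varepsilon^{0.55}$. Here $0\le\chi\le1$ is smooth, compactly supported, and equal to $1$ near zero.

The next lemma is analogous to the homogenization of small holes [14], and to the gap opened in graphene by Kekulé-ordered adatoms [15].

**Lemma 4.** Let all cells of the plane be $q'$-regular. Suppose $\|f\|\le1$, $\|K_0f\|\le C\varepsilon^{0.8}$ and $\mathcal E(f)\le C\varepsilon$. Then, uniformly as $\varepsilon\to0$, we have $\|(1-P)f\|=O(\varepsilon^{0.21})$ and

$$PK_0f=(D+\tau q')Pf+o(\varepsilon),\qquad \mathcal E(f)=2\tau q'\|f\|^2+o(\varepsilon). \tag{12}$$

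*Proof.* Put $H=(1-P)D^{-1}$ and $H'=H-1+P$. By (8),

$$(1-P)f=HK_0f-H'1_Vf. \tag{13}$$

Lemma 2(a) and a dyadic decomposition in $k$ bound the kernels of $H$ and $H'$ by $C(1+|x|)^{-1}(1+\eta|x|)^{-3}$. Also $H'(0)=G_*-1+o(1)$.

The sum of this bound over $\mathbb T$ is $O(1/\eta)$. Its sum over any translate of $V$ is $O(n_0+\varepsilon/\eta)$. Schur's test gives

$$\|H\|\le C/\eta,\qquad \|1_VH\|+\|H'1_V\|\le C\varepsilon^{-0.285}.$$

Since $\|1_Vf\|\le C\sqrt\varepsilon$, the first claim follows.

Let $V_1$ be the set of nonexceptional vacancies. The off-diagonal part of $1_{V_1}H'1_V$ has norm $O(n_0\varepsilon^{0.1}+\varepsilon/\eta)=o(1)$. Restricting (13) to $V_1$ therefore yields

$$1_{V_1}f=1_{V_1}G_*^{-1}Pf+o(\sqrt\varepsilon).$$

The kernel of $P$ varies on the scale $1/\eta\gg\ell$. Summing cell by cell in Schur's test gives

$$\|P1_V\|^2\le C\varepsilon,\qquad \|P1_{V\setminus V_1}\|^2\le C\varepsilon n_0^{-1/2},\qquad \|P(1_{V_1}-q')P\|\le C\varepsilon(\ell\eta+n_0^{-1/4}).$$

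Together with $\|\Pi f\|=o(1)$ and Lemma 2(b), these estimates show that $P1_Vf=\tau q'Pf+o(\varepsilon)$. Since $\|Df\|=o(1)$, Eq. (8) gives the first part of (12).

Finally, $\mathcal E(f)=2\langle f,K_0f\rangle-\|K_0f\|^2$. Replacing the first $f$ in the scalar product by $P^2f$ costs $O(\varepsilon^{1.01})$. Hence

$$\mathcal E(f)=2\langle Pf,(D+\tau q')Pf\rangle+o(\varepsilon).$$

By Lemma 2(a),

$$2\langle Pf,DPf\rangle=\tfrac34\|\Pi Pf\|^2+\|DPf\|^2\le C\|DPf\|^2=O(\varepsilon^{1.6}).$$

This proves the second part of (12). ∎

## IV. RESULTS

### A. Ground states

**Theorem 1.** Let $p<1$ and $T=0$, with Néel boundary conditions. For every realization, every $L$ and every finite set $F$ of $b$ and $c$ sites, $\langle\sigma_F\rangle>0$. Uniformly in $L$,

$$\mathbb E\langle\sigma_F\rangle\ge e^{-C|F|q^{-12}},\qquad 
\mathbb E\big|\langle\sigma_u\sigma_v\rangle-\langle\sigma_u\rangle\langle\sigma_v\rangle\big|\le Cq^{-12}e^{-cq|u-v|^{1/3}}.$$

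*Proof.* Fix any twist. Compare $U=S^\gamma A_0$ with $\tilde U=S^\gamma1_{V^c}$, both restricted to $\Lambda$. The latter moves amplitudes along straight lines and absorbs them at vacancies. By (6),

$$\|(U-\tilde U)f\|^2\le3\big(\|f\|^2-\|Uf\|^2\big).$$

Call $\ell$ consecutive occupied sites on a lattice line an *$\ell$-run*. If no $\ell$-run meets the support of $f$, then $\tilde U^\ell f=0$. Telescoping $U^\ell-\tilde U^\ell$ and applying Cauchy-Schwarz gives $\|U^\ell f\|^2\le3\ell(\|f\|^2-\|U^\ell f\|^2)$. Therefore

$$\|U^\ell f\|\le e^{-1/(8\ell)}\|f\|. \tag{14}$$

Taking $\ell>L$ shows that the spectral radius is always below $1$.

The polynomial $\sum_\Gamma\sigma_Fz^{|\Gamma|}\prod_xw_x$ equals $1$ at $z=0$. Its square is $\det(1-zU_0^\gamma)$, which does not vanish on $[0,1]$. Hence $\langle\sigma_F\rangle>0$, and

$$\ln\langle\sigma_F\rangle=-\sum_{n\ge1}\frac1{2n}\operatorname{tr}\big[(U_0^\gamma)^n-U_0^n\big]. \tag{15}$$

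The twist multiplies a closed walk by $-1$ for each face of $F$ around which it winds an odd number of times. So only $C|F|n^2$ diagonal entries contribute at order $n$.

Apply (14) repeatedly with $\ell=\lceil n^{1/3}\rceil$, on the event that no $\ell$-run comes within distance $n$ of $\alpha$. This gives

$$\mathbb E|(U_0^\gamma)^n(\alpha,\alpha)|\le e^{-\lfloor n/\ell\rfloor/(8\ell)}+Cn^2p^\ell\le Cn^2e^{-cqn^{1/3}}. \tag{16}$$

Summation yields $\mathbb E|\ln\langle\sigma_F\rangle|\le C|F|q^{-12}$. Jensen's inequality proves the first bound.

In $\ln\langle\sigma_u\sigma_v\rangle-\ln\langle\sigma_u\rangle-\ln\langle\sigma_v\rangle$, only walks that wind around both faces survive. They have $n\ge|u-v|$. The second bound follows from (16) and the inequality $|x-y|\le|\ln x-\ln y|$ on $(0,1]$. ∎

### B. Positive temperature

**Theorem 2.** There are absolute constants $c,C$ such that $M\ge e^{-Cq^{-12}}$ for every $p<1$ and $0<t\le cq^{100}$.

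*Proof.* Let $\ell=\lceil t^{-1/7}\rceil$. Let $B$ be the union of all $\ell$-runs, and obtain the reference model by vacating $B$.

In that model (14) holds for every $f$, and $\|U-U_0\|\le Ct\ll\ell^{-2}$. For any twist it follows that

$$\|U^n\|\le Ce^{-n/(16\ell^2)},\qquad \|U^n-U_0^n\|\le Cnt\,e^{-n/(16\ell^2)}.$$

Thus $K$ and $K^u$ have gap $c\ell^{-2}$. Positivity and the expansion (15) persist at temperature $T$, and $\ln\langle\sigma_u\rangle^\circ$ differs from its zero-temperature value by at most $Ct\ell^6\le1$.

Vacating sites only destroys runs, so (16) holds for the reference model. Hence $\mathbb E\langle\sigma_u\rangle^\circ\ge e^{-Cq^{-12}}$.

Apply Lemma 3(b) with $L_0=\ell^5$ and $\delta=3\ell p^\ell$. If $c$ is small, then $q\ell$ exceeds both $\ell^{13/14}$ and a large multiple of $q^{-13}$. The hypotheses therefore hold, and the error term is negligible. ∎

### C. The phase boundary

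**Theorem 3.** For every $\theta\in(0,\kappa)$ there is $q_0>0$ such that, for $0<q<q_0$:

(a) $M>0$ whenever $0<t\le(\kappa-\theta)q$.

(b) $M=Q=0$ whenever $(\kappa+\theta)q\le t\le1$.

In particular, $T_c=\sup\{T:M>0\}$ satisfies

$$\frac{2|J|}{T_c}=\ln\frac1{1-p}+\ln\Big(\frac1{\sqrt3}+\frac3{2\pi}\Big)+o(1)\qquad(p\to1). \tag{17}$$

Constants in the proof may depend on $\theta$.

#### Proof of (a)

Take $\varepsilon=q$. Obtain the reference model by replacing each irregular cell by a fixed regular one.

In both the reference and the target model, multiply $A_x$ by $1-2q$ in the layer $\Delta$ of width $1/q$ along the boundary. This changes the Hamiltonian by $O(L)$. We consider only faces $u$ at distance at least $2/q$ from the boundary.

*Step 1: Approximate zero modes do not concentrate at $u$.* Let $f$ be real, with $\|f\|=1$ and $\|K_0^uf\|\le Cq$. Put $w=q^{-0.8}$. We show that

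$$\sum_{|y-u|\le w}|f(y)|^2=o(1). \tag{18}$$

Place $u$ at the origin and the cut along the real axis. Let $r_1=q^{-0.45}$ and $r_2=q^{-0.48}$. By (7) and (8), the vectors $1_Vf$, $\Pi f$, $D^uf$ and $(1-S^u)f$ all have norm $O(\sqrt q)$.

Sum the differences of $f_j^2$ along lines in direction $e_j$. This shows that each nonhorizontal component has squared norm $O(\sqrt q)$ on every row. The horizontal components are determined by these and by $\Pi f$. Hence the strip $|\operatorname{Im}y|\le r_2$ contributes $O(r_2\sqrt q)=o(1)$ to (18).

Outside the strip it suffices, by symmetry, to treat the even sector. Put

$$\omega=e_2,\qquad v=\sum_l\omega^l\phi_l,\qquad \phi_*=\tfrac12\sum_l\phi_l .$$

Since $\|\phi_*\|=O(\sqrt q)$, only $v$ needs to be bounded. For a smooth test function $\Phi$ that changes sign across the cut, summation by parts and Taylor expansion give

$$\sum_{x,l}\omega^{2l}\Phi(x)(D^u\phi)_l(x)=\sum_x(\phi_*\partial\Phi-v\bar\partial\Phi)+O(\|\nabla^2\Phi\|). \tag{19}$$

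Let $\chi_0$ be smooth, equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. For a site $y$ outside the strip with $|y|\le w$, choose

$$\Phi(z)=\sqrt{z/y}\ \frac{\chi_0(|z-y|/r_1)\,[1-\chi_0(q|z|)]}{z-y}.$$

Then $\bar\partial\Phi=\sqrt{z/y}\,\rho(z-y)$ plus a term of norm $O(\sqrt{q/|y|})$. Here $\rho$ is a bump of radius $r_1$ with $\sum\rho=\pi+o(1)$.

Let $V^+$ be the set of neighbors of vacancies. Direct summation gives

$$\|\Phi\|^2\le\frac C{q|y|},\qquad \|1_{V^+}\Phi\|^2\le\frac{Cn_0}{r_1^2}+\frac C{|y|},$$

$$\|\nabla\Phi\|\le\frac C{r_1},\qquad \|\nabla^2\Phi\|\le\frac C{r_1^2}+\frac C{|y|^{3/2}}.$$

The last bound also covers the Taylor remainders at the sites next to the origin. Inserting (8) into (19), we obtain

$$\Big|\sum_xv(x)\sqrt{x/y}\,\rho(x-y)\Big|\le C\big(\sqrt{q/|y|}+|y|^{-3/2}\big).$$

The squares of the right side sum over $y$ to $O(qw+1/r_2)=o(1)$.

Finally, cut $f$ off near the real axis and apply Lemma 2(a). The gradient of $f$ on $|\operatorname{Im}x|\ge r_2/2$ then has norm $O(1/r_2)$. So the sum on the left differs from $(\sum\rho)\,v(y)$ by a function of $y$ with norm $O(r_1/r_2)=o(1)$. This proves (18).

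*Step 2: $K$ and $K^u$ have gap $\theta q$.* Suppose $\|f\|=1$ and $\|K^uf\|\le\theta q$. Then $\|K_0^uf\|\le Cq$ and $\|Af\|\ge1-\theta q$. Expanding $\|Af\|^2$ with (5) and (6), and using $\mathcal E(f)=O(q)$, gives

$$\mathcal E(f)+4q\|1_\Delta f\|^2\le2\sqrt3\,t+2\theta q+o(q). \tag{20}$$

Choose $O(1/w)$-Lipschitz cutoffs with $\chi_1^2+\chi_2^2\le1$, where equality holds outside $\Delta$ and the disc in (18). Let each of them vanish near the boundary and near some half-line from $u$.

After a gauge transformation, each $\chi_if$ satisfies the hypotheses of Lemma 4. Therefore

$$\mathcal E(f)\ge\sum_i\mathcal E(\chi_if)\ge2\tau q\big(1-\|1_\Delta f\|^2\big)-o(q).$$

Since $\tau<2$, the left side of (20) is at least $2\tau q-o(q)$. The right side is at most $2\tau q-2(\sqrt3-1)\theta q+o(q)$, a contradiction. The argument for $K$ is the same, without the disc.

These gaps hold down to $t=0$, where $\langle\sigma_u\rangle^\circ>0$ as in Theorem 1. By continuity, $\langle\sigma_u\rangle^\circ>0$ throughout the range in (a).

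*Step 3: The size of the magnetization.* Put $\lambda=\ln(1/q)$, and let $L$ be large. For $\eta\ge q$, let $\mathcal N$ be the number of singular values of $K$ below $\eta$.

On the span of the corresponding singular vectors, (7) and (8) write $Df$ as the sum of two linear functions of $f$. One has norm at most $C\eta\|f\|$. The other has norm at most $C\sqrt\eta\,\|f\|$ and is supported on a fixed set $V'$ of at most $CqL^2$ sites.

Let $P'$ project onto $|k|\le C_1\eta$, with $C_1$ large. Apply $(1-P')D^{-1}$ to this decomposition. The first term contributes at most $\|f\|/2$. Squaring and summing over an orthonormal basis gives, in Hilbert-Schmidt norms,

$$\mathcal N/8\le\|P'1_\Lambda\|_{\rm HS}^2+C\eta\|(1-P')D^{-1}1_{V'}\|_{\rm HS}^2\le C\lambda\eta^2L^2 .$$

Let $Y=1-K^TK/9$, and define $Y_u$ likewise from $K^u$. Both lie between $0$ and $1-cq^2$. The count above implies

$$\operatorname{tr}Y^n\le C\lambda L^2\Big(q^2+\frac1{n+1}\Big), \tag{21}$$

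while (4) gives

$$-4\ln\langle\sigma_u\rangle^\circ=\sum_{n\ge1}\frac1n\operatorname{tr}(Y_u^n-Y^n).$$

At distance $r$ from $u$, polynomials of degree below $r-2$ in $Y$ and in $Y_u$ have equal diagonal entries. In particular, the terms with $n>\lambda^2/q^2$ sum to $o(1)$.

Truncating the Chebyshev expansion of $y^n$ at degree $d$ causes an error of at most $2e^{-d^2/2n}$ on $[-1,1]$ [16]. Hence for $n\le n(r):=\lfloor r^2/\lambda^2\rfloor$, the diagonal entries of $Y^n$ and $Y_u^n$ differ by $O(e^{-c\lambda^2})$. For larger $n$ we use $0\le Y^n$ and $Y_u^n\le Y_u^{n(r)}$. Altogether,

$$-\ln\langle\sigma_u\rangle^\circ\le1+C\lambda\sum_{|\alpha-u|\le2\lambda^2/q}Y^{n(|\alpha-u|)}(\alpha,\alpha).$$

By (21), the average of the right side over $u$ is at most $C\lambda^6$. By Jensen's inequality, the average of $\langle\sigma_u\rangle^\circ$ is at least $e^{-C\lambda^6}$.

Theorem 2 allows us to assume $t\ge cq^{100}$. Lemma 3(b), with $L_0=q^{-3}$ and the probability (11), now gives

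$$M\ge\tfrac12e^{-C\lambda^6}-C\exp(-cq^{-0.01})>0.\qquad∎$$

#### Proof of (b)

*Step 1: A finite model with a decaying inverse.* Let $\varepsilon=\max(t,q)$, and first suppose that $\varepsilon\le\varepsilon_0(\theta)$ is small.

Whenever all cells are $q'$-regular with $q'\le q$, the whole-plane $K$ has gap $c\varepsilon$. To see this, let $\|f\|=1$ and $\|Kf\|\le\varepsilon$. Then Lemma 4 applies. Since $K-K_0=D_t-D+O(t)1_V$, it gives

$$PKf=(D_t+\tau q')Pf+o(\varepsilon).$$

Now $\sqrt3t-\tau q'\ge c\varepsilon$, so Lemma 2(c) yields $\|Kf\|\ge c\varepsilon$. Invertibility follows because $\mathcal JK$ is antisymmetric.

Construct a finite reference model as follows.

1. Use the given vacancies in the cells meeting $\Lambda$, and repair the irregular cells.
2. Surround these cells by rings of width much larger than $r_*$, filled with well-separated vacancies. Let their number per cell fall from $\lfloor q\ell^2\rfloor$ to zero, by one per ring.
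3. Further out, raise $t_x$ to $1$ with gradient at most $r_*^{-2}$.

On each disc of radius $r_*$, the operator $K$ is within $O(1/r_*)$ of an operator with gap $c\varepsilon$. This follows from the preceding paragraph and Lemma 2(d). A partition of unity $\sum\chi_i^2=1$ at scale $r_*$ satisfies

$$\sum_i\|K\chi_if\|^2\le2\|Kf\|^2+Cr_*^{-2}\|f\|^2.$$

So the reference model has gap $c\varepsilon$ when $r_*$ is large.

Restore the true vacancies in $\Lambda$, and denote averages in the resulting finite model by $\langle\cdot\rangle^*$. Lemma 3(a) applies with $L_0=\varepsilon^{-3}$.

If instead $t>\varepsilon_0$, use a reference model without vacancies and take $B=V$. Its gap is at least $c\varepsilon_0$, so Lemma 3(a) applies once $q$ is small. From now on, constants may depend on $q$ and $t$, but not on $L$.

*Step 2: A cut binds a zero mode.* Let $\gamma$ differ from a half-infinite cut in finitely many edges. We claim that $K^\gamma$ has a nontrivial kernel in $\ell^2$.

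When $t_x=1$ everywhere, $R^3A=(1-R)^{-1}(1+R)$. Therefore

$$\mathcal J^\gamma K^\gamma=(1-R)^{-1}(\mathcal J^\gamma-R)(\mathcal J^\gamma+1).$$

The outer factors are invertible. The signed permutation $(\mathcal J^\gamma)^{-1}R$ has one cycle for each face. Without a twist, all cycles have sign $-1$, because $D_1$ is invertible. A half-infinite cut reverses exactly one of these signs. The operator is then Fredholm, with a kernel of dimension one.

For real antisymmetric Fredholm operators, the parity of the kernel dimension is constant along norm-continuous paths [17]. Our $\mathcal J^\gamma K^\gamma$ is a finite-rank antisymmetric perturbation of the one just described. This proves the claim. The mechanism is that of unpaired Majorana modes [18].

*Step 3: Decay of odd correlations.* Let $F$ and $F'$ be odd subsets of the six faces around the sites $x$ and $x+r$, where $r$ is a large integer.

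Let $\Omega$ consist of all sites at least two rows below $x$, together with $x$, $x-e_1$, $x+r$ and $x+r-e_1$. Its edge boundary $\partial\Omega$ is crossed by a dual path that visits all twelve faces. Write

$$\partial\Omega=\gamma_-\cup\gamma\cup\gamma_+ .$$

Here $\gamma$ is the finite cut representing $\sigma_F\sigma_{F'}$, and $\gamma_-$ and $\gamma_+$ are the left and right remainders.

For any edge set $\gamma'$, the operator $K^{\gamma'}G=1+2\cdot1_{\gamma'}(G-1)$ is block triangular. Its nontrivial diagonal block is $N_{\gamma'}$, the restriction of $N=2G-1$ to $\gamma'$. In particular,

$$(\langle\sigma_F\sigma_{F'}\rangle^*)^2=\det N_\gamma. \tag{22}$$

Let $\Theta=1-2\cdot1_\Omega$. Since $K^{\partial\Omega}=\Theta K\Theta$, the operator $\Theta K^{\partial\Omega}G=K\Theta G$ is an involution. So is its diagonal block $O=\Theta N_{\partial\Omega}$. As in Widom's treatment of Toeplitz determinants [19], we obtain

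$$(\langle\sigma_F\sigma_{F'}\rangle^*)^4=\det O_\gamma^2=\det(1-X),\qquad X=1_\gamma O1_{\gamma_-\cup\gamma_+}O1_\gamma .$$

Consider the event that, on $\partial\Omega$,

$$\nu(\alpha)\le s+\min(|\alpha-x|,|\alpha-x-r|)^{1/2}. \tag{23}$$

By Lemma 3(a), its probability tends to $1$ as $s\to\infty$, uniformly in $r$ and $L$. On this event, the entries of $X$ decay exponentially away from the two ends of $\gamma$. Hence $X$ has trace norm at most $C_s$.

Step 2 supplies a unit vector $\psi\in\ker O_{\gamma\cup\gamma_+}$. Since $O^2=1$, it satisfies $\psi=O1_{\gamma_-}O\psi$. Thus $|\psi(\alpha)|\le C_se^{-c|\alpha-x|}$.

Restricting $\psi$ to $\gamma$ shows that $O_\gamma^2$ has a singular value at most $C_se^{-cr}$. The product of its other singular values is at most $e^{C_s}$. So, on the event (23),

$$|\langle\sigma_F\sigma_{F'}\rangle^*|\le C_se^{-cr}. \tag{24}$$

*Step 4: Arbitrary boundary conditions.* Write $Z_x=\sigma_F\sigma_{F'}$ for the translates of this observable in $\Lambda$, and fix a small $\eta>0$. Choose $s$ so that (23) has probability at least $1-\eta$, and call $x$ *good* if (23) holds. Take $r$ so large that the bound in (24) is at most $\eta$.

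Split the good sites into residue classes modulo $r'\mathbb T$. For a subset $I$ of one class, $(\langle\prod_{x\in I}Z_x\rangle^*)^4$ is the Gram determinant of $N$ restricted to the union of the cuts.

Fischer's inequality bounds this determinant by the product of the determinants of its diagonal blocks. By (22) and (23), each of these is at most $(2\eta)^4$ when $r'$ is large enough. Hence

$$\Big|\Big\langle\prod_{x\in I}Z_x\Big\rangle^*\Big|\le(2\eta)^{|I|}.$$

For a class of $n$ sites and any choice of signs, it follows that

$$\big\langle e^{\eta\sum\pm Z_x}\big\rangle^*\le(\cosh\eta+2\eta\sinh\eta)^n\le e^{3\eta^2n}.$$

Under any boundary condition, the Gibbs measure in $\Lambda$ has density at most $e^{CL}$ relative to the marginal of $\langle\cdot\rangle^*$. Jensen's inequality therefore gives $\sum|\langle Z_x\rangle|\le3\eta n+CL/\eta$ in each class. Adding the classes and the remaining sites, we find

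$$\limsup_{L\to\infty}\mathbb E\sup_{\rm bc}L^{-2}\sum_x|\langle Z_x\rangle|\le4\eta\qquad\text{for all large }r .$$

This covers the correlations $\langle s_is_{i+r}\rangle$ on $b$ and $c$. It also covers those on $a$, since the conditional mean of an $a$ spin is an odd function of its six neighbors.

The sum defining $Q$ is the second moment of the overlap of two replicas. Write the overlap on each sublattice as an average over horizontal segments of length $n$, and apply Cauchy-Schwarz. This bounds $Q$ by a constant times the mean of the correlations just estimated over separations $r\le n$. Letting $n\to\infty$ gives $Q=0$, and hence $M=0$. ∎

## V. CONCLUSIONS

The critical occupancy of the Kaya-Berker model is $p_c=1$. Its critical temperature vanishes only logarithmically as $p\to1$, according to (17). At weak dilution, a spin-glass phase is excluded at every positive temperature outside a window of relative width $o(1)$ around $e^{-2|J|/T}=\kappa(1-p)$.

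The order is entropic, in the spirit of order by disorder [20]. A domain wall that passes through occupied sites with steps $e_0,e_2,e_4$ costs no energy, and such paths percolate when $p$ is close to $1$. However, the wall fixes the otherwise free spin at each site it visits, which costs the factor $\xi=1/2$. The vanishing domain-wall energy found in Ref. [4] is therefore compatible with long-range order.

The magnetization in Ref. [4] was measured in ground states selected by randomly perturbed couplings, which is not the equilibrium ensemble. We make no claim about the threshold for that selection rule. Theorem 2 shows that it cannot mark the end of the thermodynamic ordered phase.

We have not excluded a spin-glass phase inside the narrow window above, or at intermediate temperatures when $1-p$ is not small. The nature of the transition also remains open.

## References

[1] G. H. Wannier, Phys. Rev. **79**, 357 (1950).

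[2] R. M. F. Houtappel, Physica **16**, 425 (1950).

[3] H. Kaya and A. N. Berker, Phys. Rev. E **62**, R1469 (2000).

[4] S. von Ohr and A. K. Hartmann, arXiv:1710.05762; Phys. Rev. E **98**, 012108 (2018).

[5] M. Žukovič, M. Borovský, and A. Bobák, J. Magn. Magn. Mater. **324**, 2687 (2012).

[6] M. D. Robinson, Master's thesis, University of Maine (2003).

[7] T. Balcerzak, K. Szałowski, M. Jaščur, M. Žukovič, A. Bobák, and M. Borovský, Phys. Rev. E **89**, 062140 (2014).

[8] C. A. Hurst and H. S. Green, J. Chem. Phys. **33**, 1059 (1960).

[9] D. Chelkak, D. Cimasoni, and A. Kassel, *Revisiting the combinatorics of the 2D Ising model*, arXiv:1507.08242, Theorem 1.1.

[10] M. Kac and J. C. Ward, Phys. Rev. **88**, 1332 (1952).

[11] M. Lis, *Phase transition free regions in the Ising model via the Kac-Ward operator*, arXiv:1306.2253.

[12] J. Fröhlich and T. Spencer, Commun. Math. Phys. **88**, 151 (1983).

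[13] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[14] D. Cioranescu and F. Murat, *A strange term coming from nowhere*, in *Topics in the Mathematical Modelling of Composite Materials* (Birkhäuser, 1997).

[15] V. V. Cheianov, V. I. Fal'ko, O. Syljuåsen, and B. L. Altshuler, arXiv:0906.5174.

[16] T. K. Carne, Bull. Sci. Math. **109**, 399 (1985).

[17] M. F. Atiyah and I. M. Singer, Publ. Math. IHÉS **37**, 5 (1969).

[18] A. Yu. Kitaev, Phys.-Usp. **44** (suppl.), 131 (2001).

[19] H. Widom, Adv. Math. **21**, 1 (1976).

[20] J. Villain, R. Bidaux, J.-P. Carton, and R. Conte, J. Phys. (Paris) **41**, 1263 (1980).
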